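\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\st}{\mathbf{St}}
\newcommand{\un}{\mathbb{S}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\can}{\iota}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem*{conv*}{Convention}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{An elementary computation of the stable Picard group of $\A(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by linear algebra that every stably invertible $\A(2)$-module is stably a shifted syzygy of the trivial module. The proof uses no spectral sequence, no detection theorem and no case of Dade's theorem.
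\end{abstract}
\maketitle

\section*{Acknowledgments}
Several ideas below are borrowed. Adams and Priddy \cite[\S 3]{AP76} measure an invertible module by the degrees of its Margolis homology. The passage from a module to its image under a central element comes from the theory of endotrivial modules, see \cite{CT00} and \cite[\S 4]{CN09}. Pan and Yan \cite{PY22}, whose work is the closest to this note, apply that method to the Steenrod algebra and combine it with the doubling isomorphism.

\begin{conv*}
We work over the field $\F$ of order two. Modules are graded and bounded below, and $[a,b]$ means $ab+ba$. A Hopf algebra is always graded, connected, cocommutative and of finite dimension greater than one.
\end{conv*}

\section{Introduction}

The $\otimes$-invertible objects in the stable module category $\st(A)$ of a Hopf algebra $A$ form a group $\Pic(A)$. Taking syzygies of the trivial module and shifting the grading produces invertible modules $\un^{n,m}$, and hence a homomorphism
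\[ \can : \Z\oplus\Z \rightarrow \Pic(A). \]
Adams and Priddy \cite{AP76} found that $\can$ has a cokernel of order two for $A=\A(1)$, generated by the five dimensional module known as the Joker. For the subalgebra $\A(2)$ of the Steenrod algebra, with generators $Sq^1$, $Sq^2$ and $Sq^4$, Bhattacharya and Ricka \cite{BR17} showed that no such \emph{exotic} module exists.

Their proof starts from the Picard groups of exterior algebras, which they obtain from the classification of endotrivial modules over elementary abelian groups, that is, from Dade's theorem \cite{Dad78}. It continues with a descent spectral sequence and computations of $\mathrm{Ext}$-groups. Pan and Yan \cite{PY22} later treated $\A(n)$ for every $n\geq 2$ without descent. They too start from Dade's theorem, and they add Palmieri's theorem \cite{Pal97} that elementary Hopf subalgebras detect freeness. Here we give a short proof for $\A(2)$ which needs none of these results.

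\begin{thm*}[Theorem \ref{thm:main}]
The map $(n,m)\mapsto \un^{n,m}$ is an isomorphism
\[ \can : \Z\oplus\Z \stackrel{\cong}{\longrightarrow} \Pic(\A(2)). \]
\end{thm*}

An invertible module $M$ has one dimensional Margolis homology for each of $Q_0$, $Q_1$, $P_2^1$ and $Q_2$. The last two operations have degrees $6$ and $7$, so exactly one twist by an $\un^{n,m}$ puts both of their homology classes in degree zero. A dimension count (Proposition \ref{pro:three}) shows that the other two classes are then in degree zero as well. This count replaces Dade's theorem. Next we apply
\[ Q_1,\quad Q_0,\quad P_2^1,\quad Sq^2,\quad Sq^4 \]
in turn to $Q_2M$, and show that the dimension is halved each time. The last two halvings come from one short calculation (Lemma \ref{lem:ab}), used twice. The product of all six operations has the top degree of $\A(2)$, so it kills $M$ once the free summands are removed. Hence $Q_2M=0$, and $M$ is trivial. Besides basic facts on Hopf algebras and Milnor's formulas, the only outside input is that a representation of a quiver of type $A$ is a sum of intervals.

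The argument also shows how the Joker $J$ escapes. Over $\A(1)$ one would have to use the central element $Q_1$ instead of $Q_2$. But $Q_1$ acts as zero on $Q_1J$, so the relation $Sq^2Sq^2=Q_0Q_1$, which drives Lemma \ref{lem:ab}, no longer controls $Sq^2$.

\tableofcontents

\section{Set up} \label{sec:setup}

Let $A$ be a Hopf algebra with augmentation ideal $A^+$. We use the following standard facts, for which see \cite[Chapters 12--14]{Mar83} and \cite{MM65}. Free, projective and injective $A$-modules are the same, and the tensor product of a free module with any module is free. The top degree of $A$ is spanned by one element $t$. Every module is the sum of a free module and a \emph{reduced} module, meaning one killed by $t$. Finally, $A$ is free over each of its Hopf subalgebras.

The category $\st(A)$ is obtained from the category of $A$-modules and degree preserving maps by setting to zero the maps which factor through a free module. A module $M$ is \emph{invertible} if $M\otimes M'\cong\F$ in $\st(A)$ for some $M'$. In that case, tensoring with $M$ or $M'$ is a self-equivalence of $\st(A)$. Restriction to a Hopf subalgebra preserves invertibility.

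\begin{de}
The first syzygy $A^+$ of $\F$ is invertible, its inverse being its dual. For $n,m\in\Z$, let $\un^{n,m}$ be $(A^+)^{\otimes n}$ with all degrees lowered by $m$, and put $\can(n,m)=\un^{n,m}$.
\end{de}

The next lemma is well known. It lets us work with finite dimensional modules from now on.

\begin{lemma} \label{lem:finite}
A reduced invertible module $M$ is finite dimensional.
\end{lemma}

\begin{proof}
A stable isomorphism $\F\to M\otimes M'$ lands in $V\otimes M'$ for some finite dimensional submodule $i:V\hookrightarrow M$. So $i\otimes M'$ has a stable section, and therefore $i$ has one, say $s$. Then $1-is$ factors through a free module $F$. Since $tM=0$, any map $M\to F$ lands in $A^+F$. Thus $M=V+A^+M$, and $M=V$ because $A^+$ is nilpotent.
\end{proof}

\begin{de}
A \emph{differential} on a graded vector space $W$ is a homogeneous operator $x$ of degree $|x|>0$ with $x^2=0$. Its \emph{Margolis homology} is $H(W;x)=\ker x/xW$. We call $W$ \emph{$x$-acyclic} if $H(W;x)=0$. For finite dimensional $W$, this says that $\dim xW=\frac12\dim W$.
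\end{de}

The algebra $\A(2)$ has the Milnor basis $Sq(r_1,r_2,r_3)$ with $r_1<8$, $r_2<4$ and $r_3<2$, so its top degree is $23$. We need the elements
\[ Q_0=Sq^1,\qquad Q_1=Sq(0,1),\qquad P=P_2^1=Sq(0,2),\qquad Q_2=Sq(0,0,1), \]
of degrees $1$, $3$, $6$ and $7$. The relations below are checked in Appendix \ref{sec:products}.

\begin{pro} \label{pro:relations}
The following hold in $\A(2)$.
\begin{enumerate}
\item The elements $Q_0,Q_1,P,Q_2$ have square zero. They commute with one another, except that $[Q_0,P]=Q_2$.
\item The element $Q_2$ is central, and
\begin{align*}
[Sq^2,Q_1]&=0, & [Sq^4,Q_1]&=Q_2,\\
[Sq^2,Q_0]&=Q_1, & [Sq^4,Q_0]&=Sq^2Q_1.
\end{align*}
\item $Sq^2Sq^2=Q_0Q_1$, \ $[Sq^2,Sq^4]=P$ \ and \ $Sq^4Sq^4=Sq^2P$.
\item The $Q_i$ are primitive. For $x\in\{Q_0,P,Q_2\}$, the elements $Q_1$ and $x$ generate a Hopf subalgebra, which as an algebra is the exterior algebra $E(Q_1,x)$.
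\end{enumerate}
\end{pro}

By (4), free $\A(2)$-modules are acyclic for $Q_0$, $Q_1$, $P$ and $Q_2$. The four Margolis homologies are therefore functors on $\st(\A(2))$.

\section{An elementary case: commuting differentials} \label{sec:commuting}

In this section $W$ is a finite dimensional graded vector space, and no coproduct is involved. Our goal is the following statement.

\begin{pro} \label{pro:three}
Let $x,y,z$ be commuting differentials on $W$ with $|x|<|y|<|z|$, each having one dimensional homology. If $H(W;y)$ and $H(W;z)$ lie in degree zero, then so does $H(W;x)$.
\end{pro}

We first recall what happens for two commuting differentials $x,y$ with $|x|\neq|y|$. A \emph{zigzag}, or lightning flash, is the $E(x,y)$-module given by a nonempty finite interval in the diagram
\[ \xymatrix@R=1.3pc@C=1.3pc{
\cdots & \bullet & & \bullet & & \bullet & & \bullet & \cdots \\
& & \bullet \ar[ul]^{x} \ar[ur]_{y} & & \bullet \ar[ul]^{x} \ar[ur]_{y} & & \bullet \ar[ul]^{x} \ar[ur]_{y} & &
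} \]
The dots of the interval form a homogeneous basis, and the arrows between them are the only nonzero actions. The next lemma is classical \cite[Part III, \S 16]{Ada74}.

\begin{lemma} \label{lem:zigzag}
Let $x,y$ be commuting differentials on $W$ of different degrees. Then the $E(x,y)$-module $W$ is the sum of a free module and $k$ zigzags, where
\[ 2k=\dim H(W;x)+\dim H(W;y). \]
\end{lemma}

\begin{proof}
After removing a free summand we have $xyW=0$. Then $x$ and $y$ kill $S=xW+yW$. Choose a graded complement $T$ of $S$. The maps $x:T_i\to S_{i+|x|}$ and $y:T_i\to S_{i+|y|}$ form a representation of a quiver, whose components are lines as pictured because $|x|\neq|y|$. A finite dimensional representation of a line, with any orientation, is a direct sum of interval representations \cite{Gab72}. These are the zigzags.

In a zigzag, the dots which meet no $x$-arrow give a basis of the $x$-homology, and likewise for $y$. So each zigzag contributes two classes in all, one for each end.
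\end{proof}

\begin{cor} \label{cor:two}
Let $x,y$ be commuting differentials on $W$ of different degrees.
\begin{enumerate}
\item If $W$ is acyclic for $x$ and for $y$, then $W$ is free over $E(x,y)$.
\item If $H(W;x)$ and $H(W;y)$ are both one dimensional and lie in degree zero, then $W$ is the sum of $\F$ and a free $E(x,y)$-module.
\end{enumerate}
In both cases $yW$ is $x$-acyclic.
\end{cor}

\begin{proof}
In case (1) there is no zigzag. In case (2) there is exactly one. It carries one class of each kind, so it has an even number $2l$ of arrows. The degrees of its ends then differ by $\pm l(|y|-|x|)$, which forces $l=0$. The last assertion holds for $\F$ and for $E(x,y)$, hence for $W$.
\end{proof}

For three differentials we use a version of the Koszul complex of Bernstein, Gelfand and Gelfand \cite{BGG78}.

\begin{proof}[Proof of Proposition \ref{pro:three}]
Let $d$ be the degree of $H(W;x)$, and suppose that $d\neq0$. Passing to the dual of $W$, with the transposed operators, changes the sign of $d$. So we may assume $d>0$.

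Put $\alpha=|y|-|x|>0$ and $\beta=|z|-|x|>0$. Let $R=\F[Y,Z]$ with $|Y|=-\alpha$ and $|Z|=-\beta$, and let $r(n)=\dim R_{-n}$. The free $R$-module $K=W\otimes R$ is finite dimensional in each degree. It has two $R$-linear differentials of degree $|x|$,
\[ D'=yY+zZ \qquad\text{and}\qquad D=x+D'. \]
We compute the homology of each and compare them.

Choose a homogeneous basis of $W$ of the form $e,u_1,xu_1,\dots,u_p,xu_p$, with $|e|=d$. Since $Du_i\equiv xu_i$ modulo $(Y,Z)$, the graded Nakayama lemma shows that $e$, the $u_i$ and the $Du_i$ form an $R$-basis of $K$. The $u_i$ and $Du_i$ span a $D$-acyclic subcomplex. The quotient is $Re$, on which $D$ vanishes because $R$ is zero in positive degrees. Hence
\[ \dim H(K;D)_{-n}=r(n+d). \]

By Corollary \ref{cor:two}(2), $W$ is the sum of $\F$ and finitely many shifted copies of $E(y,z)$. The summand $\F$ contributes $R$ to $H(K;D')$. Each copy of $E(y,z)$ gives the Koszul complex of the regular sequence $Y,Z$, whose homology is one dimensional. Hence
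\[ \dim H(K;D')_{-n}=r(n) \qquad\text{for } n\gg0. \]

In each degree of $K$, the rank of $D$ is at least the rank of $D'$. Indeed, choose elements $k_j$ of that degree, each a homogeneous polynomial in $Y$ and $Z$ in the ordinary sense, such that the $D'k_j$ are a basis of the image. As a polynomial in $Y$ and $Z$, the element $Dk_j$ has leading form $D'k_j$. So the $Dk_j$ are linearly independent too.

Larger ranks give smaller homology, and we conclude that
\[ r(n+d)\leq r(n) \qquad\text{for } n\gg0. \]
Thus $r$ is bounded on the multiples of $d$. But the monomials $Y^{i\beta}Z^{(k-i)\alpha}$ with $0\leq i\leq k$ show that $r(k\alpha\beta)>k$. Taking for $k$ a large multiple of $d$ gives a contradiction.
\end{proof}

\section{Two lemmas and the computation of $\Pic(\A(2))$}

The first lemma attaches four integers to an invertible $\A(2)$-module. The K\"unneth formula does not suffice for this, since $P$ is not primitive.

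\begin{lemma} \label{lem:degrees}
Let $M$ be an invertible $\A(2)$-module and let $x\in\{Q_0,Q_1,P,Q_2\}$. Then $H(M;x)$ is one dimensional. Its degree $d_x(M)$ satisfies
\[ d_x(\un^{n,m}\otimes M)=d_x(M)+n|x|-m. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite} we may take $M$ finite dimensional. Let $M'$ be an inverse. As $Q_1$ is primitive, $H(M;Q_1)\otimes H(M';Q_1)\cong\F$, so $H(M;Q_1)$ is one dimensional.

For $x\neq Q_1$, restrict to the Hopf subalgebra $E(Q_1,x)$. There $M$ is still invertible, so its ring of stable endomorphisms is that of the unit, namely $\F$. Zigzags are not free, so two zigzag summands of $M$ would give a nontrivial idempotent in this ring. Hence there is just one, and Lemma \ref{lem:zigzag} gives $\dim H(M;x)=2-1=1$.

In the exact sequence $0\to A^+\otimes M\to A\otimes M\to M\to0$, with $A=\A(2)$, the middle term is free. The connecting map is thus an isomorphism $H(M;x)\to H(A^+\otimes M;x)$ of degree $|x|$. This gives the formula for $(n,m)=(1,0)$ and all $M$, and the general case follows.
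\end{proof}

The second lemma is a form of the freeness criterion of Adams and Margolis \cite[Theorem 3.1]{AM71} for $\A(1)$. We prove it directly.

\begin{lemma} \label{lem:ab}
Let $a,b$ be homogeneous operators of positive degree on a finite dimensional graded vector space $W$. Put $q=[a,b]$, and suppose that
\[ a^2=0 \qquad\text{and}\qquad b^2=aq. \]
Then $q$ is a differential on $W$, and $b$ is a differential on $aqW=b^2W$. If $W$ is acyclic for $a$ and for $q$, then $aqW$ is $b$-acyclic.
\end{lemma}

\begin{proof}
We have $b^2=aq=aba=qa$, so $ab^2=b^2a=0$ and $b^4=0$. It follows that $[q,b]=ab^2+b^2a=0$ and $q^2=abab+baba=b^3+b^3=0$.

Assume that $W$ is acyclic for $a$ and $q$. By Corollary \ref{cor:two}(1) it is free over $E(a,q)$, so $\ker b^2=aW+qW$. Let $b^2u$ be killed by $b$. Then $bu\in\ker b^2$, and we can write
\[ bu=av+qw. \]
Applying $ab$ gives $0=b^2(v+bw)$, so $v=bw+av'+qw'$ for some $v',w'$. Substituting,
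\[ bu=abw+aqw'+qw=baw+b^2w'. \]
Applying $b$ now gives $b^2u=b(b^2w')$, as required.
\end{proof}

\begin{thm} \label{thm:main}
The map $(n,m)\mapsto \un^{n,m}$ is an isomorphism
\[ \can : \Z\oplus\Z \stackrel{\cong}{\longrightarrow} \Pic(\A(2)). \]
\end{thm}

\begin{proof}
By Lemma \ref{lem:degrees}, tensoring with $\un^{n,m}$ adds $(6n-m,7n-m)$ to the pair $(d_P,d_{Q_2})$. The map $(n,m)\mapsto(6n-m,7n-m)$ is a bijection of $\Z\oplus\Z$. So $\can$ is injective, and it remains to show that an invertible module $M$ with $d_P(M)=d_{Q_2}(M)=0$ is stably isomorphic to $\F$. We take $M$ reduced, hence finite dimensional.

Proposition \ref{pro:three} for the triple $(Q_1,P,Q_2)$ gives $d_{Q_1}(M)=0$. For the triple $(Q_0,Q_1,Q_2)$ it then gives $d_{Q_0}(M)=0$. By Corollary \ref{cor:two}(2), with $y=Q_2$, the space
\[ N=Q_2M \]
is acyclic for $Q_0$, $Q_1$ and $P$. These three operators commute on $N$, because $Q_2N=0$. So Corollary \ref{cor:two}(1) shows that $Q_1N$ is acyclic for $Q_0$ and $P$, and then that
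\[ L=Q_0Q_1N \]
is $P$-acyclic. By Proposition \ref{pro:relations}, the generators $Sq^1,Sq^2,Sq^4$ commute with $Q_2$ on $M$, with $Q_1$ on $N$, and with $Q_0$ on $Q_1N$. Hence $N$, $Q_1N$ and $L$ are $\A(2)$-submodules of $M$.

Apply Lemma \ref{lem:ab} to $N$, with $(a,b,q)=(Q_0,Sq^2,Q_1)$. It shows that $Sq^2$ is a differential on $L$ and that $L$ is $Sq^2$-acyclic. Since $Sq^4Sq^4=Sq^2P$, we can now apply the lemma to $L$, with $(a,b,q)=(Sq^2,Sq^4,P)$. It shows that $Sq^2PL$ is $Sq^4$-acyclic. Moreover $Sq^2$ and $P=[Sq^2,Sq^4]$ commute on $L$, because $Sq^2Sq^2L=0$. So $PL$ is $Sq^2$-acyclic by Corollary \ref{cor:two}(1).

We have shown that each of the five surjections
\[ N \xrightarrow{\,Q_1\,} Q_1N \xrightarrow{\,Q_0\,} L \xrightarrow{\,P\,} PL \xrightarrow{\,Sq^2\,} Sq^2PL \xrightarrow{\,Sq^4\,} Sq^4Sq^2PL \]
halves the dimension. Therefore
\[ \dim Q_2M=32\,\dim\big(Sq^4Sq^2PQ_0Q_1Q_2\,M\big). \]
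The operation on the right has degree $4+2+6+1+3+7=23$, the top degree of $\A(2)$, so it kills the reduced module $M$. Thus $Q_2M=0$, and $M=H(M;Q_2)$ is a copy of $\F$ in degree zero.
\end{proof}

\appendix
\section{Various products in $\A(2)$} \label{sec:products}

Milnor's product formula \cite{Mil58} reads
\[ Sq(r_1,r_2,\dots)\,Sq(s_1,s_2,\dots)=\sum_{(x_{ij})}\frac{\prod_k t_k!}{\prod_{i,j}x_{ij}!}\;Sq(t_1,t_2,\dots). \]
The sum runs over families of integers $x_{ij}\geq0$, indexed by $i,j\geq0$ with $(i,j)\neq(0,0)$, such that $\sum_j2^jx_{ij}=r_i$ for $i\geq1$ and $\sum_ix_{ij}=s_j$ for $j\geq1$. Here $t_k=\sum_{i+j=k}x_{ij}$.

\begin{proof}[Proof of Proposition \ref{pro:relations}]
In the products $Q_kQ_k$ and $PP$, and in either product of $Q_2$ with a basis element of $\A(2)$, the entries $x_{ij}$ with $i,j\geq1$ must vanish. So $Q_2$ is central, and the squares are zero because $\binom21$ and $\binom42$ are even. The rest of (1), (2) and (3) is read from this table.
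\[ \begin{array}{cc|l|l}
u & v & uv & vu \\ \hline
Q_0 & Q_1 & Sq(1,1) & Sq(1,1) \\
Q_0 & P & Sq(1,2) & Sq(1,2)+Q_2 \\
Q_1 & P & Sq(0,3) & Sq(0,3) \\
Q_0 & Sq^2 & Sq(3) & Sq(3)+Q_1 \\
Q_0 & Sq^4 & Sq(5) & Sq(5)+Sq(2,1) \\
Q_1 & Sq^2 & Sq(2,1) & Sq(2,1) \\
Q_1 & Sq^4 & Sq(4,1) & Sq(4,1)+Q_2 \\
Sq^2 & Sq^2 & Sq(1,1) & Sq(1,1) \\
Sq^2 & Sq^4 & Sq(6)+Sq(3,1) & Sq(6)+Sq(3,1)+P \\
Sq^2 & P & Sq(2,2) & Sq(2,2)+Sq(1,0,1) \\
Sq^4 & Sq^4 & Sq(2,2) & Sq(2,2)
\end{array} \]
The coproduct is $\Delta Sq(R)=\sum_{R'+R''=R}Sq(R')\otimes Sq(R'')$. So the $Q_i$ are primitive and $\Delta P=P\otimes1+Q_1\otimes Q_1+1\otimes P$. Since $Q_0Q_1$, $Q_1P$ and $Q_1Q_2=Sq(0,1,1)$ are nonzero, (4) follows.
\end{proof}

\begin{thebibliography}{BGG78}

\bibitem[Ada74]{Ada74} J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem[AM71]{AM71} J.~F. Adams and H.~R. Margolis, Modules over the Steenrod algebra, \emph{Topology} 10 (1971), 271--282.

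\bibitem[AP76]{AP76} J.~F. Adams and S.~B. Priddy, Uniqueness of $BSO$, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 475--509.

\bibitem[BGG78]{BGG78} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, Algebraic bundles over $\mathbb{P}^n$ and problems of linear algebra, \emph{Funct. Anal. Appl.} 12 (1978), 212--214.

\bibitem[BR17]{BR17} P. Bhattacharya and N. Ricka, The stable Picard group of $\A(2)$, arXiv:1702.01493.

\bibitem[CN09]{CN09} J.~F. Carlson and D.~K. Nakano, Endotrivial modules for finite group schemes, arXiv:0906.3145.

\bibitem[CT00]{CT00} J.~F. Carlson and J. Th\'evenaz, Torsion endo-trivial modules, \emph{Algebr. Represent. Theory} 3 (2000), 303--335.

\bibitem[Dad78]{Dad78} E.~C. Dade, Endo-permutation modules over $p$-groups, II, \emph{Ann. of Math.} 108 (1978), 317--346.

\bibitem[Gab72]{Gab72} P. Gabriel, Unzerlegbare Darstellungen I, \emph{Manuscripta Math.} 6 (1972), 71--103.

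\bibitem[Mar83]{Mar83} H.~R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland Mathematical Library 29, 1983.

\bibitem[Mil58]{Mil58} J. Milnor, The Steenrod algebra and its dual, \emph{Ann. of Math.} 67 (1958), 150--171.

\bibitem[MM65]{MM65} J. Milnor and J.~C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem[Pal97]{Pal97} J.~H. Palmieri, A note on the cohomology of finite-dimensional cocommutative Hopf algebras, \emph{J. Algebra} 188 (1997), 203--215.

\bibitem[PY22]{PY22} J. Pan and R. Yan, The stable Picard group of $A(n)$, arXiv:2212.09985.

\end{thebibliography}

\end{document}
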